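\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\par\noindent{\itshape #1.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotics of Regular Sequences by Rescaling]
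{Asymptotics of Regular Sequences by Rescaling:\\
A Short Proof of the Heuberger--Krenn Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Regular sequence, summatory function, periodic fluctuation,
Dirichlet series, Fourier coefficients}

\begin{abstract}
  A theorem of Heuberger and Krenn expands the summatory function of a
  $q$-regular sequence in terms of H\"older continuous periodic
  fluctuations and identifies their Fourier coefficients with residues of a
  Dirichlet series. This note gives a short proof of the whole theorem.

  The fluctuations are obtained from a limit of rescaled partial sums, and
  the rate of convergence yields their H\"older continuity. The Fourier
  coefficients are found by summing a geometric series. Sequence spaces,
  dilation equations, Mellin--Perron summation and Tauberian arguments are
  not needed. The refined versions of the theorem follow as well.
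\end{abstract}

\maketitle

\part{Introduction}

\section{Synopsis: The Theorem and the Idea of the Proof}

Let $v$ be a vector-valued sequence with $v(qn+r)=A_rv(n)$ for square
matrices $A_0$, \dots, $A_{q-1}$. Suppose that products of $\ell$ of these
matrices are $O(R^\ell)$, and let $C=A_0+\dots+A_{q-1}$. Heuberger and
Krenn~\cite{HK} show that each eigenvalue $\lambda$ of $C$ with
$\abs{\lambda}>R$ contributes terms
\[
  N^{\log_q\lambda}\frac{(\log N)^k}{k!}\Phi_{\lambda k}(\log_q N)
\]
to the partial sums of $v$. The functions $\Phi_{\lambda k}$ are periodic
and H\"older continuous, and their Fourier coefficients can be read off from
the poles of the Dirichlet series of~$v$.

We derive this from two properties of the step function
$S(t)=\sum_{0\le n<t}v(n)$: it satisfies $S(qN)=CS(N)$ at integers, and its
jumps are $O(t^{\log_qR})$. On the generalised eigenspace of a large
eigenvalue, they force
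\begin{equation}\label{eq:idea}
  G(t)=\lim_{j\to\infty}C^{-j}S(q^jt)
\end{equation}
to exist, to be H\"older continuous, to interpolate $S$ and to satisfy
$G(qt)=CG(t)$. This gives the expansion. Integrating the expansion against
$t^{-s-1}$ then gives the Dirichlet series divided by $s$, with the Fourier
coefficients visible in its principal parts.

\section{How to Read this Note}

The \emph{main theorem} is stated in Section~\ref{sec:main}. Its
\emph{complete proof} consists of Sections~\ref{sec:proof-rescaling}
to~\ref{sec:proof-main}, which establish and combine
Propositions~\ref{prop:rescaling}, \ref{prop:dirichlet}
and~\ref{prop:fourier}. A \emph{comparison with earlier proofs} and the
sources of the ideas are in Section~\ref{sec:overview}. Readers who need
the \emph{refined statements} of~\cite{HK} will find them in
Sections~\ref{sec:refinements} and~\ref{sec:proof-refinements}; the main
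theorem does not depend on them. We refer to the five theorems
of~\cite{HK} as Theorems~1 to~5, in their order of appearance.

Beyond basic linear algebra and analysis, one result is quoted, namely the
Dini--Lipschitz test~\cite[Chapter~II, \S10]{Zygmund} in the following
form: \emph{if a periodic function is H\"older continuous with some positive
exponent, then the symmetric partial sums of its Fourier series converge to
it uniformly.}

\section{The Main Result and a First Example}\label{sec:main}

\subsection{\texorpdfstring{$q$}{q}-Regular Sequences}

Fix an integer $q\ge2$. A complex sequence $x$ is \emph{$q$-regular} in the
sense of Allouche and Shallit~\cite{AS} if it is the first component of a
sequence $v\colon\Z_{\ge0}\to\C^d$ with
\begin{equation}\label{eq:rep}
  v(qn+r)=A_rv(n)\qquad(0\le r<q,\ n\ge0)
\end{equation}
for some $A_0$, \dots, $A_{q-1}\in\C^{d\times d}$. Fix a norm on $\C^d$ and
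any $R>0$ such that, uniformly in the digits $r_1$, \dots, $r_\ell$,
\begin{equation}\label{eq:R}
  \norm{A_{r_1}\dotsm A_{r_\ell}}=O(R^\ell).
\end{equation}
We write $\kappa\coloneqq\log_qR$, which may be negative, and
$C\coloneqq A_0+\dots+A_{q-1}$. Let $\sigma(C)$ be the spectrum of $C$ and
$m(\lambda)$ the multiplicity of $\lambda$ as a root of the minimal
polynomial of $C$, that is, the maximal size of its Jordan blocks.

Removing all digits of $n$ but the leading one by~\eqref{eq:rep}, and
expanding $C^j$ into $q^j$ products, we get
\begin{equation}\label{eq:trivial}
  v(n)=O(n^\kappa)\quad(n\ge1),\qquad \norm{C^j}=O\bigl((qR)^j\bigr).
\end{equation}
In particular, $\abs{\lambda}\le qR$ for all $\lambda\in\sigma(C)$.

\subsection{Main Result}

The objects of the theorem are
\[
  X(N)\coloneqq\sum_{0\le n<N}x(n),\qquad
  \calX(s)\coloneqq\sum_{n\ge1}\frac{x(n)}{n^s},\qquad
  \calV(s)\coloneqq\sum_{n\ge1}\frac{v(n)}{n^s}.
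\]
Logarithms take their principal values, and
$\chi_\ell\coloneqq2\pi i\ell/\log q$. The symbol $\asymp$ denotes the
\emph{singular expansion} of a meromorphic function, the formal sum of its
principal parts at all poles in a given domain.

\begin{theorem}[{Heuberger and Krenn~\cite[Theorem~1]{HK}}]\label{thm:main}
  \leavevmode
  \begin{enumerate}
  \item\label{it:expansion} There are $1$-periodic functions
    $\Phi_{\lambda k}$, H\"older continuous with every positive exponent
    below $\log_q(\abs{\lambda}/R)$, such that
    \[
      X(N)=\sum_{\substack{\lambda\in\sigma(C)\\\abs{\lambda}>R}}
      N^{\log_q\lambda}\sum_{0\le k<m(\lambda)}\frac{(\log N)^k}{k!}
      \Phi_{\lambda k}(\log_qN)+O\bigl(N^\kappa(\log N)^{m_R}\bigr)
    \]
    as $N\to\infty$, where $m_R\coloneqq\max_{\abs{\lambda}=R}m(\lambda)$.
    The error term is zero if $\abs{\lambda}>R$ for all
    $\lambda\in\sigma(C)$.
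  \item\label{it:dirichlet} The series $\calV(s)$ converges absolutely and
    locally uniformly for $\Re s>\kappa+1$. It extends meromorphically to
    $\Re s>\kappa$, with poles only where $q^s\in\sigma(C)$. In that half
    plane,
    \[
      (I-q^{-s}C)\calV(s)=\sum_{1\le n<q}\frac{v(n)}{n^s}
      +q^{-s}\sum_{0\le r<q}A_r\sum_{k\ge1}\binom{-s}{k}
      \Bigl(\frac rq\Bigr)^k\calV(s+k),
    \]
    with absolute and locally uniform convergence on the right.
  \item\label{it:fourier} For $\Re s>\kappa$, there is a singular expansion
    \begin{equation}\label{eq:singular}
      \frac{x(0)+\calX(s)}{s}\asymp
      \sum_{\substack{\lambda\in\sigma(C)\\\abs{\lambda}>R}}\sum_{\ell\in\Z}
      \sum_{0\le k<m(\lambda)}
      \frac{\varphi_{\lambda k\ell}}{(s-\log_q\lambda-\chi_\ell)^{k+1}},
    \end{equation}
    and its coefficients satisfy
    $\Phi_{\lambda k}(u)=\sum_{\ell\in\Z}\varphi_{\lambda k\ell}
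    e^{2\pi i\ell u}$ for all $u\in\R$.
  \end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{sec:proof-main}.

\begin{example}
  For the binary sum of digits $x(n)$, take $v(n)=(x(n),1)^\top$, $A_0=I$
  and $A_1=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. Every
  $R\in(1,2)$ is admissible, $\sigma(C)=\{2\}$ and $m(2)=2$, so the
  expansion has two terms and no error. The second component of the
  limit~\eqref{eq:idea} is $t$. The construction in
  Section~\ref{sec:proof-rescaling} therefore gives $\Phi_{21}=1/(2\log2)$,
  and we recover Delange's identity~\cite{Delange}
  \[
    X(N)=\tfrac12N\log_2N+N\Phi_{20}(\log_2N).
  \]
\end{example}

\section{Overview of the Proof}\label{sec:overview}

\subsection{Comparison with the Original Proof}

The proof in~\cite{HK}, itself a simplification of the versions
in~\cite{HKP,HK-esthetic}, has two long parts. Both are replaced here.

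The first constructs the fluctuations. There, an explicit formula in the
digits of $N$ leads to series on a space of infinite digit strings. One then
shows that these series agree on the two expansions of a $q$-adic rational,
and finally proves H\"older continuity, where nearby numbers may have very
different digits. The limit~\eqref{eq:idea} is a function of a real variable
from the outset, so these questions do not arise. One estimate,
\eqref{eq:rate} below, provides its existence, its distance from $S$ and its
H\"older continuity.

The second part passes from the poles of $\calX$ to the fluctuations. As the
Mellin--Perron integral of order zero cannot be controlled, \cite{HK} bounds
$\calX$ on vertical lines, shifts a contour in a formula of higher order,
extends a pseudo-Tauberian argument from~\cite{FGKPT} to iterated sums, and
matches the two resulting expansions by a uniqueness lemma. But the
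expansion is already known at that stage, so we can pass from the
fluctuations to the poles instead. This direction involves only absolutely
convergent integrals and requires none of these four steps.

\subsection{Relation to Previous Work}

The devices used here all have precedents. Dumas~\cite{Dumas13,Dumas14}
obtained the asymptotic expansion before~\cite{HK}. He also considers limits
of normalised partial sums; he identifies them with solutions of dilation
equations, and takes existence and H\"older continuity from the theory of
those equations. In~\cite{Dumas14}, he also views the Fourier coefficients
as values of a Mellin transform. Hwang, Janson and Tsai~\cite{HJT17,HJT22}
solve scalar divide-and-conquer recurrences by iterating them at real
arguments, after constructing a suitable continuous interpolation. An
appendix of~\cite{HJT22} connects this with Mellin transforms.

Closest to Section~\ref{sec:proof-rescaling} is the work of
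Zhou~\cite[Section~2]{Zhou} on numbers of representations with a
non-standard digit set. It uses the scalar version of~\eqref{eq:idea} with
the same telescoping estimate. H\"older continuity is derived there from a
separate count of representations in short intervals, and the residues from
a product formula specific to that problem. Such telescoping limits go back
at least to Hyers~\cite{Hyers}. Choosing the scale of an approximation to
match an increment is the usual way to estimate Weierstrass functions, and
splitting off a periodic factor by a matrix logarithm is borrowed from
Floquet theory.

Section~\ref{sec:proof-fourier} is a periodic version of the direct mapping
principle for Mellin transforms; see Flajolet, Gourdon and Dumas~\cite{FGD}.
Without logarithmic factors, the same computation is made by Lapidus,
Radunovi\'c and \v{Z}ubrini\'c~\cite[Section~4]{LRZ} for fractal zeta
functions. For the functional equation we keep the binomial series argument
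of~\cite{HK}, used earlier by Allouche, Mend\`es France and
Peyri\`ere~\cite{AMP} for automatic sequences.

The contribution of this note is to show that these elementary devices
suffice for the general theorem, with complex matrices, Jordan blocks and
the exact error term.

\section{Full Results}

\subsection{Periodic Fluctuations}

The first proposition treats one eigenvalue. It makes no reference to
digits or to the individual matrices $A_r$.

\begin{proposition}\label{prop:rescaling}
  Let $R=q^\kappa>0$. Let $C$ be an endomorphism of a finite-dimensional
  complex normed space $W$ with $(C-\lambda I)^m=0$, where $m\ge1$ and
  $\abs{\lambda}\le qR$. Suppose that $S\colon[1,\infty)\to W$ satisfies
  \begin{alignat}{2}
    S(qN)&=CS(N)&\qquad&\text{for integers $N\ge1$,}\label{eq:scaling}\\
    S(t+h)-S(t)&=O(t^\kappa)&&\text{uniformly for $t\ge1$ and $0\le h\le1$.}
    \label{eq:jumps}
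  \end{alignat}
  \begin{enumerate}
  \item If $\abs{\lambda}<R$, then $S(t)=O(t^\kappa)$.
  \item If $\abs{\lambda}=R$, then
    $S(t)=O\bigl(t^\kappa(1+\log t)^m\bigr)$.
  \item If $\abs{\lambda}>R$, then there are $1$-periodic functions
    $\Phi_k\colon\R\to W$, H\"older continuous with every positive exponent
    below $\log_q(\abs{\lambda}/R)$, such that
    \[
      S(t)=t^{\log_q\lambda}\sum_{0\le k<m}\frac{(\log t)^k}{k!}
      \Phi_k(\log_qt)+O(t^\kappa)\qquad(t\ge1).
    \]
    The error is zero whenever $t$ is an integer.
  \end{enumerate}
\end{proposition}

This is proved in Section~\ref{sec:proof-rescaling}.

\subsection{Dirichlet Series}

As in~\cite[Theorem~4]{HK}, we let the series start at any integer
$n_0\ge1$ and write $\calV_{n_0}(s)\coloneqq\sum_{n\ge n_0}n^{-s}v(n)$.

\begin{proposition}\label{prop:dirichlet}
  Assume~\eqref{eq:R}, and assume~\eqref{eq:rep} for $n\ge1$. Then
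  $\calV_{n_0}(s)$ converges absolutely and locally uniformly for
  $\Re s>\kappa+1$, and
  \begin{multline}\label{eq:functional}
    (I-q^{-s}C)\calV_{n_0}(s)=\sum_{n_0\le n<qn_0}\frac{v(n)}{n^s}\\
    +q^{-s}\sum_{0\le r<q}A_r\sum_{k\ge1}\binom{-s}{k}
    \Bigl(\frac rq\Bigr)^k\calV_{n_0}(s+k).
  \end{multline}
  The right-hand side converges absolutely and locally uniformly for
  $\Re s>\kappa$. The equation continues $\calV_{n_0}$ meromorphically to
  this half plane, with poles only where $q^s=\lambda\in\sigma(C)$, of order
  at most $m(\lambda)$.
\end{proposition}

This is proved in Section~\ref{sec:proof-dirichlet}.

\subsection{Fourier Coefficients}

The third proposition concerns arbitrary sequences, and $q>1$ may be real.
We write $\widehat\Psi(\ell)\coloneqq\int_0^1\Psi(u)e^{-2\pi i\ell u}\,\dd u$.

\begin{proposition}\label{prop:fourier}
  Let $\beta\in\R$, and let $a$ be a complex sequence with
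  \begin{equation}\label{eq:real-expansion}
    \sum_{0\le n<t}a(n)=\sum_jt^{\gamma_j}\frac{(\log t)^{k_j}}{k_j!}
    \Psi_j(\log_qt)+O(t^\beta)\qquad\text{for real $t\ge1$.}
  \end{equation}
  Here the sum over $j$ is finite, $\Re\gamma_j>\beta$, $k_j\in\Z_{\ge0}$,
  and the $\Psi_j$ are continuous and $1$-periodic. Then
  $\calD(s)\coloneqq\sum_{n\ge1}n^{-s}a(n)$ extends meromorphically to
  $\Re s>\beta$, and there
  \[
    \frac{a(0)+\calD(s)}{s}\asymp\sum_j\sum_{\ell\in\Z}
    \frac{\widehat\Psi_j(\ell)}{(s-\gamma_j-\chi_\ell)^{k_j+1}}.
  \]
\end{proposition}

This is proved in Section~\ref{sec:proof-fourier}.

\subsection{Refinements}\label{sec:refinements}

The following three statements supply the rest of \cite[Theorems~2--5]{HK}.
They are proved in Section~\ref{sec:proof-refinements}.

Define matrices by $f(0)=I$ and $f(qn+r)=A_rf(n)$ for $qn+r>0$, and put
$F(t)\coloneqq\sum_{0\le n<t}f(n)$. Let $P_\lambda$ be the projection onto
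the generalised eigenspace of $C$ for $\lambda$ along the others, with
$P_\lambda=0$ for $\lambda\notin\sigma(C)$. The constants $K$ and
$\vartheta_m$ of~\cite{HK} are determined by
\begin{gather*}
  P_1K=0,\qquad(I-C)K=(I-P_1)(I-A_0),\\
  \vartheta_m=\frac1{m!}P_1(C-I)^{m-1}(I-A_0)\quad(m\ge1),\qquad
  \vartheta_0=0.
\end{gather*}

\begin{theorem}[{Matrix products; \cite[Theorems~2 and~3]{HK}}]
  \label{thm:matrix}
  Assume~\eqref{eq:R}. Let $w$ be a row vector with
  $w'\coloneqq w(C-\lambda I)^{m-1}\ne0$ and $w(C-\lambda I)^m=0$. Then
  $wF(N)-wK-(\log_qN)^mw\vartheta_m$ is $O(N^\kappa)$ if $\abs{\lambda}<R$,
  and $O(N^\kappa(\log N)^m)$ if $\abs{\lambda}=R$. If $\abs{\lambda}>R$, it
  equals
  \[
    N^{\log_q\lambda}\sum_{0\le k<m}(\log_qN)^k\Psi_k(\log_qN)
    \qquad(N\ge1),
  \]
  and if moreover $w'A_r=w'$ for all $r$, then
  $\Psi_{m-1}=w'/(q^{m-1}(m-1)!)$. Furthermore,
  \begin{multline}\label{eq:matrix}
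    F(N)=\sum_{\substack{\lambda\in\sigma(C)\\\abs{\lambda}>R}}
    N^{\log_q\lambda}\sum_{0\le k<m(\lambda)}(\log_qN)^k
    \Psi_{\lambda k}(\log_qN)\\
    +K+(\log_qN)^{m(1)}\vartheta_{m(1)}+O\bigl(N^\kappa(\log N)^{m_R}\bigr),
  \end{multline}
  without error term if $\abs{\lambda}>R$ for all $\lambda\in\sigma(C)$. All
  $\Psi_k$ and $\Psi_{\lambda k}$ are $1$-periodic and H\"older continuous
  with every positive exponent below $\log_q(\abs{\lambda}/R)$.
\end{theorem}

\begin{corollary}[Growth on vertical lines]\label{cor:growth}
  In Proposition~\ref{prop:dirichlet}, let $\delta>0$ and
  $\mu\coloneqq\max\{0,\kappa+\delta+1-\Re s\}$. Then
  $\calV_{n_0}(s)=O((1+\abs{\Im s})^\mu)$, uniformly for
  $\Re s\ge\kappa+\delta$ with $\abs{q^s-\lambda}\ge\delta$ for all
  $\lambda\in\sigma(C)$.
\end{corollary}

\begin{remark}
  The statements in~\cite{HK} involve the joint spectral radius $\rho$,
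  which is the infimum of all $R$ satisfying~\eqref{eq:R}. For Theorems~2
  and~3, an admissible $R$ is chosen there such that no eigenvalue has
  $\rho<\abs{\lambda}\le R$; the degenerate choice $R=0$ is covered in
  Remark~\ref{rem:zero}. Theorem~4 there is Proposition~\ref{prop:dirichlet}
  for the columns of $f$ and all $R>\rho$, together with
  Corollary~\ref{cor:growth} for $R=\rho q^{\delta/2}$ and $\delta/2$ in
  place of~$\delta$.
\end{remark}

Finally, \cite[Theorem~5]{HK} remains true when its three hypotheses on the
Dirichlet series (convergence, continuation and growth) are dropped.

\begin{corollary}[Expansions known only at integers]\label{cor:integers}
  Suppose that~\eqref{eq:real-expansion} is known only for integers $t$, but
  that all $\Psi_j$ are H\"older continuous with an exponent $\alpha$ such
  that $0<\Re\gamma_j-\beta<\alpha\le1$. Then the conclusion of
  Proposition~\ref{prop:fourier} holds, and each $\Psi_j$ is the sum of its
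  Fourier series. If $\beta<0$ and $q^{\gamma_j}\ne1$ for all~$j$, then
  $a(0)+\calD(0)=0$.
\end{corollary}

\part{Proofs}

\section{Periodic Fluctuations by Rescaling: Proof of
  Proposition~\ref{prop:rescaling}}\label{sec:proof-rescaling}

\begin{proof}
  All estimates are uniform in $t\ge1$, $j\ge0$ and $h$. Put
  $E(t)\coloneqq S(qt)-CS(t)$. By~\eqref{eq:scaling}, $E$ vanishes at
  integers. With $N=\floor t$, we therefore have
  \begin{equation}\label{eq:defect}
    E(t)=\bigl(S(qt)-S(qN)\bigr)-C\bigl(S(t)-S(N)\bigr)=O(t^\kappa),
  \end{equation}
  by at most $q+1$ applications of~\eqref{eq:jumps} at points between $t/2$
  and $qt$.

  \step{Small Eigenvalues}
  Let $\abs{\lambda}\le R$ and $p=\floor{\log_qt}$. Since $S$ is bounded on
  $[1,q]$ by~\eqref{eq:jumps}, iterating the definition of $E$ gives
  \[
    S(t)=C^pS(tq^{-p})+\sum_{0\le j<p}C^jE(tq^{-j-1})
    =O\Bigl(t^\kappa\sum_{0\le j\le p}\norm{C^j}R^{-j}\Bigr).
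  \]
  The last sum is bounded if $\abs{\lambda}<R$. If $\abs{\lambda}=R$, its
  terms are $O((j+1)^{m-1})$, so it is $O((p+1)^m)$. This proves the first
  two assertions.

  \step{The Limit}
  Let $\abs{\lambda}>R$, and fix $\alpha$ with
  $0<\alpha<\log_q(\abs{\lambda}/R)\le1$. The only eigenvalue of $RC^{-1}$
  has modulus less than $q^{-\alpha}$, so
  $R^j\norm{C^{-j}}=O(q^{-\alpha j})$. For
  $G_j(t)\coloneqq C^{-j}S(q^jt)$, the estimate~\eqref{eq:defect} yields
  \[
    G_{j+1}(t)-G_j(t)=C^{-j-1}E(q^jt)=O(t^\kappa q^{-\alpha j}).
  \]
  Hence $G(t)\coloneqq\lim_{j\to\infty}G_j(t)$ exists, and
  \begin{equation}\label{eq:rate}
    G(t)=G_j(t)+O(t^\kappa q^{-\alpha j}).
  \end{equation}
  The case $j=0$ says that $S(t)=G(t)+O(t^\kappa)$. For integers $N$, all
  $E(q^jN)$ vanish, so $S(N)=G(N)$. From $G_j(qt)=CG_{j+1}(t)$ we get
  $G(qt)=CG(t)$.

  \step{H\"older Continuity}
  Given $0<h\le1$, choose $j\ge0$ with $q^{-j-1}<h\le q^{-j}$. Then
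  \eqref{eq:rate} and~\eqref{eq:jumps} show that
  \begin{align*}
    G(t+h)-G(t)&=C^{-j}\bigl(S(q^jt+q^jh)-S(q^jt)\bigr)
    +O(t^\kappa q^{-\alpha j})\\
    &=O(t^\kappa q^{-\alpha j})=O(t^\kappa h^\alpha).
  \end{align*}

  \step{Periodicity}
  As $C/\lambda-I$ is nilpotent, the logarithmic series terminates and
  defines
  \begin{equation}\label{eq:L}
    L\coloneqq\frac1{\log q}\sum_{1\le k<m}\frac{(-1)^{k-1}}k
    \Bigl(\frac C\lambda-I\Bigr)^k.
  \end{equation}
  Writing $t^L\coloneqq\exp(L\log t)$, we have $L^m=0$ and $C=\lambda q^L$.
  Because $G(qt)=CG(t)$, the expression
  \begin{equation}\label{eq:Phi}
    \Phi(\log_qt)\coloneqq t^{-\log_q\lambda}\,t^{-L}G(t)
  \end{equation}
  does not change when $t$ is replaced by $qt$. Thus $\Phi$ extends to a
  $1$-periodic function on $\R$. On $[0,2]$, it arises from $G$ by a smooth
  substitution and a smooth factor. So it is H\"older continuous with
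  exponent $\alpha$ there, and hence on $\R$. Finally,
  \[
    G(t)=t^{\log_q\lambda}\,t^L\Phi(\log_qt)
    =t^{\log_q\lambda}\sum_{0\le k<m}\frac{(\log t)^k}{k!}L^k\Phi(\log_qt),
  \]
  which proves the third assertion with $\Phi_k\coloneqq L^k\Phi$.
\end{proof}

\section{The Functional Equation: Proof of
  Proposition~\ref{prop:dirichlet}}\label{sec:proof-dirichlet}

\begin{proof}
  The bound $v(n)=O(n^\kappa)$ uses~\eqref{eq:rep} only for $n\ge1$ and
  gives the convergence for $\Re s>\kappa+1$. For these $s$, sorting the
  indices from $qn_0$ on by their last digit yields
  \[
    \calV_{n_0}(s)=\sum_{n_0\le n<qn_0}\frac{v(n)}{n^s}
    +q^{-s}\sum_{0\le r<q}A_r\sum_{n\ge n_0}
    \Bigl(1+\frac r{qn}\Bigr)^{-s}\frac{v(n)}{n^s}.
  \]
  Expand $(1+r/(qn))^{-s}$ by the binomial series. Its constant term
  contributes $q^{-s}C\calV_{n_0}(s)$. For $k\ge1$, $\abs s\le M$ and
  $\Re s\ge\kappa+\varepsilon$ with $\varepsilon>0$, we have
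  \[
    \binom{-s}k\Bigl(\frac rq\Bigr)^k\frac{v(n)}{n^{s+k}}
    =O\biggl(\binom{M+k-1}k\Bigl(1-\frac1q\Bigr)^kn^{-1-\varepsilon}\biggr).
  \]
  This majorant is summable over $k$ and $n$. We may therefore sum over $n$
  first, which gives~\eqref{eq:functional}, and the right-hand side
  converges as claimed to a holomorphic function on $\Re s>\kappa$. Now
  multiply by $(I-q^{-s}C)^{-1}=q^s(q^sI-C)^{-1}$. This matrix is
  meromorphic, with poles only where $q^s=\lambda\in\sigma(C)$, of order
  $m(\lambda)$.
\end{proof}

\section{Fourier Coefficients: Proof of
  Proposition~\ref{prop:fourier}}\label{sec:proof-fourier}

\begin{proof}
  By~\eqref{eq:real-expansion}, $a(n)$ grows at most polynomially. For large
  $\Re s$, termwise integration thus gives
  \[
    \frac{a(0)+\calD(s)}s
    =\int_1^\infty\Bigl(\sum_{0\le n<t}a(n)\Bigr)t^{-s-1}\,\dd t.
  \]
  Insert~\eqref{eq:real-expansion}. The integral of the error term is
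  holomorphic for $\Re s>\beta$. Consider one main term, omit the index $j$
  and put $z=s-\gamma$. The integral of this term is $(-1)^kH^{(k)}(z)/k!$,
  where, for $\Re z>0$,
  \[
    H(z)\coloneqq\int_1^\infty\Psi(\log_qt)\,t^{-z-1}\,\dd t
    =\frac{\log q}{1-q^{-z}}\int_0^1\Psi(u)q^{-zu}\,\dd u.
  \]
  Here we substituted $t=q^u$ and summed over the periods. The last integral
  is entire in $z$ and equals $\widehat\Psi(\ell)$ at $z=\chi_\ell$. The
  factor before it has simple poles with residue $1$ at the $\chi_\ell$ and
  no other poles. Hence $H$ is meromorphic on $\C$, with
  \[
    H(z)\asymp\sum_{\ell\in\Z}\frac{\widehat\Psi(\ell)}{z-\chi_\ell}
    \qquad\text{and therefore}\qquad
    \frac{(-1)^k}{k!}H^{(k)}(z)\asymp
    \sum_{\ell\in\Z}\frac{\widehat\Psi(\ell)}{(z-\chi_\ell)^{k+1}}.
    \qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

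\begin{proof}
  Let $S(t)\coloneqq\sum_{0\le n<t}v(n)$. Summing~\eqref{eq:rep} over
  $0\le n<N$ and $0\le r<q$ gives~\eqref{eq:scaling}. An interval $[t,t+h)$
  with $h\le1$ contains at most one integer, so \eqref{eq:trivial}
  gives~\eqref{eq:jumps}. The projections $P_\lambda$ onto the generalised
  eigenspaces commute with $C$. Hence Proposition~\ref{prop:rescaling}
  applies to each $P_\lambda S$, $\lambda\in\sigma(C)$, with
  $W=P_\lambda\C^d$ and $m=m(\lambda)$. Adding the results and taking first
  components proves part~\eqref{it:expansion}; at integers, only eigenvalues
  with $\abs{\lambda}\le R$ contribute to the error.

  Part~\eqref{it:dirichlet} is the case $n_0=1$ of
  Proposition~\ref{prop:dirichlet}.

  The expansion just obtained also holds for real $t\ge1$, with error
  $O(t^\beta)$ for every $\beta>\kappa$. Proposition~\ref{prop:fourier}, for
  $\beta$ arbitrarily close to $\kappa$, gives~\eqref{eq:singular} with
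  $\varphi_{\lambda k\ell}=\widehat\Phi_{\lambda k}(\ell)$. The points
  $\log_q\lambda+\chi_\ell$ are pairwise distinct, so \eqref{eq:singular}
  determines these coefficients. The Dini--Lipschitz test completes
  part~\eqref{it:fourier}.
\end{proof}

\section{Proofs of the Refinements}\label{sec:proof-refinements}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
  Since $f(0)=I$ need not equal $A_0f(0)$, summing the recurrence now gives
  \begin{equation}\label{eq:inhomogeneous}
    F(qN)=CF(N)+I-A_0\qquad(N\ge1).
  \end{equation}
  We remove the constant by subtracting a particular solution.

  \step{Reduction}
  Let $T$ be the matrix with rows $w(C-\lambda I)^k$, $0\le k<m$. Then
  $TC=JT$, where $J=\lambda I+Z$ is the upper triangular Jordan block of
  size $m$. Put $B\coloneqq T(I-A_0)$ and
  \[
    U(t)\coloneqq TK\quad\text{if $\lambda\ne1$,}\qquad
    U(t)\coloneqq\sum_{0\le k<m}\binom{\log_qt}{k+1}Z^kB
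    \quad\text{if $\lambda=1$.}
  \]
  Then $U(qt)=JU(t)+B$. This follows from $TP_1=0$ in the first case and
  from Pascal's rule in the second. Moreover, $U$
  satisfies~\eqref{eq:jumps}. Indeed, for $\lambda=1$ we have
  $j^{m-1}=O(\norm{C^j})=O((qR)^j)$ by~\eqref{eq:trivial}, whence
  $U'(t)=O((1+\log t)^{m-1}/t)=O(t^\kappa)$. Thus
  Proposition~\ref{prop:rescaling} applies to $S\coloneqq TF-U$, with $J$
  acting on $W=\C^{m\times d}$ from the left.

  \step{First Row}
  If $\lambda\ne1$, then $w\vartheta_m=0$; if $\lambda=1$, then $wP_1=w$ and
  $wK=0$. So the first row of $S(N)$ is
  \[
    wF(N)-wK-(\log_qN)^mw\vartheta_m-Q(\log_qN),
  \]
  where $Q$ is a polynomial of degree less than $m$ that vanishes unless
  $\lambda=1$. If $\lambda=1\le R$, the error term absorbs $Q$. If
  $\lambda=1>R$, we add the coefficients of $Q$ to the fluctuations. This
  proves the three formulas for $wF(N)$.

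  \step{Constant Fluctuation}
  Suppose that $\abs{\lambda}>R$ and $w'A_r=w'$ for all $r$. Then
  $\lambda=q$ and $w'F(t)=\ceil tw'$. The last row of
  $G(t)=\lim_jJ^{-j}S(q^jt)$ is therefore $tw'$. As $L$ is strictly upper
  triangular, the last row of $\Phi$ in~\eqref{eq:Phi} is $w'$.
  By~\eqref{eq:L}, $(L\log q)^{m-1}=(Z/q)^{m-1}$. Hence $\Psi_{m-1}$, the
  first row of $(L\log q)^{m-1}\Phi/(m-1)!$, equals $w'/(q^{m-1}(m-1)!)$.

  \step{Collecting the Terms}
  Write $I=\sum_jb_jw_j$ with column vectors $b_j$ and a basis of
  generalised left eigenvectors $w_j$, of ranks $m_j$ and eigenvalues
  $\lambda_j$. Add the formulas for $b_jw_jF(N)$. The terms
  $(\log_qN)^{m_j}b_jw_j\vartheta_{m_j}$ with $\lambda_j=1$ and $m_j=m(1)$
  sum to $(\log_qN)^{m(1)}\vartheta_{m(1)}$, because
  $w_j\vartheta_{m(1)}=0$ for all other $j$. Those with $\lambda_j=1$ and
  $m_j<m(1)$ are treated like $Q$. This gives~\eqref{eq:matrix}.
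\end{proof}

\begin{remark}\label{rem:zero}
  If $R=0$, meaning that all sufficiently long products of the $A_r$ vanish,
  then $C$ is nilpotent and $F(N)$ is eventually constant.
  By~\eqref{eq:inhomogeneous}, the constant is $K$, which is what~\cite{HK}
  asserts in this case.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
  By the absolute convergence shown in Section~\ref{sec:proof-dirichlet},
  the right-hand side of~\eqref{eq:functional} equals
  \[
    O(1)+\sum_{0\le r<q}A_r\sum_{n\ge n_0}
    \bigl((qn+r)^{-s}-(qn)^{-s}\bigr)v(n).
  \]
  Estimate the difference both trivially and by its derivative. As
  $0\le\mu\le1$, it is
  $O(n^{-\Re s}\min\{1,\abs s/n\})=O((1+\abs s)^\mu n^{-\Re s-\mu})$. Since
  $\Re s+\mu\ge\kappa+\delta+1$, the whole expression is
  $O((1+\abs s)^\mu)$. We may replace $\abs s$ by $\abs{\Im s}$, because
  $\Re s$ is bounded where $\mu>0$. Finally, $z(zI-C)^{-1}$ is bounded on
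  the set of all $z$ at distance at least $\delta$ from $\sigma(C)$; take
  $z=q^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integers}]
  Replacing $\ceil t$ by $t$ leaves the left-hand side
  of~\eqref{eq:real-expansion} unchanged and alters the $j$th main term by
  $O(t^{\Re\gamma_j-\alpha}(1+\log t)^{k_j})=O(t^\beta)$. So
  Proposition~\ref{prop:fourier} applies, and the Fourier series converge by
  the Dini--Lipschitz test. Under the last hypothesis, $0$ lies in the half
  plane $\Re s>\beta$ and is none of the points $\gamma_j+\chi_\ell$. Hence
  $(a(0)+\calD(s))/s$ is holomorphic at $0$, and its numerator vanishes
  there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
J.-P. Allouche, M. Mend\`es France and J. Peyri\`ere,
\emph{Automatic Dirichlet series},
J. Number Theory \textbf{81} (2000), 359--373.

\bibitem{AS}
J.-P. Allouche and J. Shallit,
\emph{The ring of $k$-regular sequences},
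Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem{Delange}
H. Delange,
\emph{Sur la fonction sommatoire de la fonction ``somme des chiffres''},
Enseign. Math. (2) \textbf{21} (1975), 31--47.

\bibitem{Dumas13}
P. Dumas,
\emph{Joint spectral radius, dilation equations, and asymptotic behavior of
radix-rational sequences},
Linear Algebra Appl. \textbf{438} (2013), 2107--2126.

\bibitem{Dumas14}
P. Dumas,
\emph{Asymptotic expansions for linear homogeneous divide-and-conquer
recurrences: algebraic and analytic approaches collated},
Theoret. Comput. Sci. \textbf{548} (2014), 25--53; see also arXiv:1307.0189.

\bibitem{FGD}
P. Flajolet, X. Gourdon and P. Dumas,
\emph{Mellin transforms and asymptotics: harmonic sums},
Theoret. Comput. Sci. \textbf{144} (1995), 3--58.

\bibitem{FGKPT}
P. Flajolet, P. Grabner, P. Kirschenhofer, H. Prodinger and R.~F. Tichy,
\emph{Mellin transforms and asymptotics: digital sums},
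Theoret. Comput. Sci. \textbf{123} (1994), 291--314.

\bibitem{HK}
C. Heuberger and D. Krenn,
\emph{Asymptotic analysis of regular sequences},
Algorithmica \textbf{82} (2020), 429--508; arXiv:1810.13178.

\bibitem{HK-esthetic}
C. Heuberger and D. Krenn,
\emph{Esthetic numbers and lifting restrictions on the analysis of summatory
functions of regular sequences}, arXiv:1808.00842.

\bibitem{HKP}
C. Heuberger, D. Krenn and H. Prodinger,
\emph{Analysis of summatory functions of regular sequences: transducer and
Pascal's rhombus}, arXiv:1802.03266.

\bibitem{HJT17}
H.-K. Hwang, S. Janson and T.-H. Tsai,
\emph{Exact and asymptotic solutions of a divide-and-conquer recurrence
dividing at half: theory and applications},
ACM Trans. Algorithms \textbf{13} (2017), Art.~47.

\bibitem{HJT22}
H.-K. Hwang, S. Janson and T.-H. Tsai,
\emph{Identities and periodic oscillations of divide-and-conquer recurrences
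splitting at half}, arXiv:2210.10968.

\bibitem{Hyers}
D.~H. Hyers,
\emph{On the stability of the linear functional equation},
Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem{LRZ}
M.~L. Lapidus, G. Radunovi\'c and D. \v{Z}ubrini\'c,
\emph{Complex dimensions of fractals and meromorphic extensions of fractal
zeta functions}, arXiv:1508.04784.

\bibitem{Zhou}
N.~H. Zhou,
\emph{Periodic counting, carry synchronization, and primes in nonstandard
numeration systems}, arXiv:2611.07446.

\bibitem{Zygmund}
A. Zygmund,
\emph{Trigonometric series}, third ed., Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
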